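# Caching with partial adaptive matching from two short lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Karamchandani, Moharir and Diggavi studied caching networks in which each user is matched to a cache in its cluster after the requests are revealed. They bounded the rates of a coded scheme, a replication scheme and a hybrid scheme, and proved that the coded scheme is approximately optimal for small memory. We give a short, self-contained proof of their main results. The lower bound is an application of the entropy chain rule. All the upper bounds come from one scheme and one Poisson moment. The proof also reduces the optimality constant by a factor of 24 and extends the hybrid bound to every popularity distribution.

## 1. The model and the theorem

We use the model of [1]. A server holds $N$ independent, uniformly random files $W_1,\dots,W_N$ of $F$ bits each. There are $K\le N$ caches, split into clusters of size $d$. Each cache stores $MF$ bits computed from the files.

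After the caches are filled, each cluster receives $\mathrm{Poisson}(\rho d p_n)$ requests for file $n$, independently over files and clusters. Here $0<\rho<1/2$, and $p_n\propto n^{-\beta}$ is the Zipf distribution unless stated otherwise.

Given the request profile $\mathbf u$, users are matched to caches in their own cluster, with at most one user per cache. The server broadcasts $R_{\mathbf u}F$ bits. Each user must decode its file from the broadcast and from its cache, if it has one.

The rate of a scheme is $\mathbb E R_{\mathbf u}$ as $F\to\infty$, and $R^*$ is the infimum over all schemes. Our schemes make no decoding errors. Our lower bound allows an error probability tending to zero. Sending every user its file always achieves rate $\rho K$.

Logarithms are natural, entropies are in bits, and $[y]^+=\max\{y,0\}$. Put
$$a(\gamma)=\log(1/\gamma)-(1-\gamma)>0\quad(0<\gamma<1),\qquad \alpha=a(2\rho).$$
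As in [1], we assume that, for a constant $t_0>0$,
$$\alpha d\ge 2(1+t_0)\log K.\tag{1}$$

Three kinds of scheme are considered in [1].

- **Pure coded delivery (PCD)** uses coded caching with an arbitrary matching.
- **Pure adaptive matching (PAM)** stores whole files, matches users to caches holding their files, and serves the remaining users without coding.
- **Hybrid coding and matching (HCM)** colors files and caches, matches by color, and codes within each color.

The introduction of [1] singles out its Theorems 3, 4, 5 and 8. We state all four together with the rate bounds on which they rest.

**Theorem (Hachem–Karamchandani–Moharir–Diggavi).** In (a)–(d), let $0\le\beta<1$.

**(a)** [1, Thm. 1] PCD achieves
$$R^{\rm PCD}=\min\Big\{\rho K,\ \Big[\frac NM-1\Big]^++\frac{K^{-t_0}}{\sqrt{2\pi}}\Big\}.$$

**(b)** [1, Thm. 2] Let $h(y)=y\log y+1-y$ and $z=(1-\beta)\rho\,h\big(\frac{1+\rho}{2\rho}\big)$. For $\frac{N}{(1-\beta)d}\le M\le N$, PAM achieves $\min\{\rho K,\,KMe^{-zdM/N}\}$. For smaller $M$ it achieves $\rho K$.

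**(c)** [1, Thm. 4] If $N\ge10$ and $M<(1-e^{-1}/2)N/(2d)$, then
$$\frac{R^{\rm PCD}}{R^*}\le\frac{96}{(1-\beta)\rho(1-e^{-1}/2)^2}.$$

**(d)** [1, Thm. 5] Let $0\le t\le t_0$ and $\chi=\lfloor \alpha d/(2(1+t)\log K)\rfloor$. HCM achieves
$$\min\Big\{\rho K,\ \frac NM-\chi+\frac{K^{-t}}{\sqrt{2\pi}}\Big\}\ \text{ if } M\le\lfloor N/\chi\rfloor,\qquad \frac{K^{-t}}{\sqrt{2\pi}}\ \text{ if } M\ge\lceil N/\chi\rceil.$$

**(e)** [1, Thm. 7, and Thm. 6 in order form] Fix $\beta>1$ and $\delta,\nu>0$. Let $K\to\infty$ with $d\ge K^\delta$ and $1\le M\le N\le K^\nu$. PAM achieves
$$O\big(\min\{K(dM)^{1-\beta},\,K^{1/\beta}\}\big),$$
and it achieves $o(1)$ if $M=\Omega(N\log N/d)$. PCD achieves $O(L/M)+o(1)$, where $L=\min\{N,(KM)^{1/\beta}\}$.

**(f)** [1, Thms. 3 and 8] Let $N=K^\nu$, $d=K^\delta$ and $M=K^\mu$, with $\nu\ge1$, $0<\delta\le1$ and $0\le\mu\le1$. As in [1], compare the exponents of $K$ in the rate formulas above, counting $o(1)$ as exponent zero and allowing ties. PCD wins if
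$$\mu\le\nu-\delta\quad(\beta<1),\qquad \mu\le\min\Big\{\nu-\delta,\ \frac{1-\beta\delta}{\beta-1}\Big\}\quad(\beta>1),$$
and PAM wins otherwise.

The auxiliary Theorem 6 of [1] is false with its printed lower-order terms, as Section 7 shows. The order form in (e) is what [1] uses to prove (f).

## 2. Previous proofs and what is new

The simplest previous proofs we know are those in [1]. The results are also surveyed in [9]. The table compares the arguments.

| Part | Proof in [1] | Proof here |
|---|---|---|
| (c) | Reduction to uniform popularity, repeated delivery rounds, concentration of the number of distinct requests, and the gap analysis of [2] | One round, the chain rule, and one choice of cut |
| (a), (d) | Zipf estimates showing that every color is popular, three propositions on Poisson variables, and Stirling's formula | One Poisson moment, in which the popularities cancel |
| (b) | Fractional matchings, a load estimate from [5], and total unimodularity | The same bound as for (d), with more colors |
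| (e), PAM | A knapsack placement and a sequential matching algorithm from [6], analysed using negative association | The same scheme again |

The main new step is the allocation of caches to colors. In [1], a color receives caches in proportion to its popularity, so one must prove that no color is too unpopular. We use a mixture of proportional shares and equal shares. Popularity then cancels from the exponent of the overflow bound, and any coloring works.

The second observation is that HCM becomes a PAM scheme as soon as each color fits in one cache. No matching theory is therefore needed. Our schemes are of the three kinds described above, but their placements differ from those in the appendices of [1].

We prove three stronger statements.

**Proposition A.** If $0\le\beta<1$ and $M\le 2N/(3d)$, then
$$R^*\ge\frac{(1-\beta)\rho}{6}\min\{K,N/M\}.$$

**Proposition B.** Take any popularity distribution, any $0<\rho\le\gamma<1$, and any partition of the files into $\chi$ colors of sizes $N_1,\dots,N_\chi$. HCM achieves
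$$\sum_{x=1}^{\chi}\Big[\frac{N_x}{M}-1\Big]^++\frac\rho\gamma\,K e^{-a(\gamma)d/\chi}.\tag{2}$$

**Proposition C.** In the setting of (e), for every $A>0$ there is a constant $c>0$ such that, for all large $K$, PAM achieves
$$K^{-A}+\sum_{cdM<n\le N}\min\{1,\rho Kp_n\}.$$

Proposition A replaces the numerical constant $96/(1-e^{-1}/2)^2>144$ in (c) by $6$. It also widens the memory range and drops the condition $N\ge10$. Proposition B gives (a), (b) and (d) for every popularity distribution. Proposition C removes the factor $\log N$ from the threshold in (e).

**Credit.** Coloring is the idea of [1]. The coding within a color is the scheme of Maddah-Ali and Niesen [3], with deterministic piece sizes. Caching only the most popular files in the PCD part of (e) follows [7, 8].

Lemma 1 is a version for clusters of a bound of Wang, Lim and Gastpar [4], and its chain-rule inequality appears in their appendix. We apply that inequality directly to the files, which avoids their single-letter reduction and recursion. All of these ingredients are proved below.

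## 3. The lower bound

**Lemma 1.** For every $s\in\{d,2d,\dots,K\}$,
$$R^*\ge(N-sM)\big(1-e^{-\rho s p_N}\big).$$

*Proof.* Let $Z$ be the contents of the $s$ caches in the first $s/d$ clusters. Put
$$\eta_n=H(W_n\mid Z,W_1,\dots,W_{n-1})\ge0.$$
These numbers do not depend on the requests. By the chain rule,
$$\sum_n\eta_n=H(W_1,\dots,W_N\mid Z)\ge(N-sM)F.$$

Fix a profile $\mathbf u$. Let $S$ be the set of files requested in these clusters, and let $\varepsilon_{\mathbf u}$ be the probability that some user errs. Whatever the matching, $Z$ and the broadcast determine $W_S=(W_n)_{n\in S}$ except with probability $\varepsilon_{\mathbf u}$. Fano's inequality and the chain rule give
$$R_{\mathbf u}F+1+\varepsilon_{\mathbf u}NF\ \ge\ H(W_S\mid Z)\ \ge\ \sum_{n\in S}\eta_n,$$
where the last step uses that conditioning reduces entropy.

Now average over $\mathbf u$, using $\Pr(n\in S)=1-e^{-\rho sp_n}\ge1-e^{-\rho sp_N}$. Divide by $F$ and let $F\to\infty$. ∎

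**Proof of Proposition A.** Put $\kappa=(1-\beta)\rho<1/2$. Since $\sum_{n\le N}n^{-\beta}\le\int_0^Ny^{-\beta}\,dy$, we have $\rho p_N\ge\kappa/N$. Also $1-e^{-y}\ge 3y/4$ for $0\le y\le1/2$. For $sM\le N$, Lemma 1 therefore gives
$$R^*\ge\tfrac34\,\kappa s(1-v),\qquad v=sM/N.$$

Take the largest $s\in\{d,2d,\dots,K\}$ with $v\le2/3$. It exists because $M\le2N/(3d)$.

If $s=K$, then $R^*\ge\kappa K/4$. Otherwise $2v\ge(s+d)M/N>2/3$. Then $1/3<v\le2/3$, and
$$R^*\ge\frac34\,\kappa\,\frac NM\,v(1-v)\ge\frac\kappa6\cdot\frac NM.\qquad∎$$

**Proof of (c).** The hypothesis implies $M\le2N/(3d)$. In particular $M\le N$, so the formula in (a) is at most $\min\{K,N/M\}$. Proposition A gives
$$\frac{R^{\rm PCD}}{R^*}\le\frac6{(1-\beta)\rho}.\qquad∎$$

## 4. One scheme for all the upper bounds

Choose disjoint, possibly empty, sets of files, called colors. Let color $x$ have $N_x$ files and total popularity $P_x$. Put $\lambda_x=\rho dP_x$.

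**Lemma 2.** Choose real numbers $\theta_x\ge1$ and $b_x\ge0$ with $\sum_xb_x\le d$, and put
$$V_x=\lambda_x\theta_x\,e^{\lambda_x(\theta_x-1)}\,\theta_x^{-b_x}.$$
For any popularity distribution, the following rate is achievable:
$$\sum_x\Big[\frac{N_x}M-1\Big]^++\frac Kd\sum_xV_x+\sum_{n\text{ uncolored}}\min\{1,\rho Kp_n\}.\tag{3}$$

*Proof.* In each cluster, reserve $\lfloor b_x\rfloor$ caches for color $x$. Match to them as many users requesting that color as possible. There are three costs.

*Uncolored files.* Broadcast each requested uncolored file once. File $n$ is requested with probability at most $\min\{1,\rho Kp_n\}$.

*Overflow.* Send each unmatched user of a colored file its whole file. The number $Y$ of requests for color $x$ in one cluster is $\mathrm{Poisson}(\lambda_x)$. An integer exceeding $\lfloor b_x\rfloor$ also exceeds $b_x$. Since $\mathbb E[Y\theta^Y]=\lambda_x\theta e^{\lambda_x(\theta-1)}$, we get
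$$\mathbb E\big[Y-\lfloor b_x\rfloor\big]^+\le\mathbb E\big[Y\theta_x^{\,Y-b_x}\big]=V_x.$$

*Matched users.* If $N_x\le M$, every cache of color $x$ stores all files of that color, and nothing needs to be sent.

Otherwise let $q=M/N_x$, and number the caches of color $x$ in the whole network $1,\dots,k$. Split each file $W_n$ of that color into pieces $W_{n,T}$, indexed by $T\subseteq\{1,\dots,k\}$, of length $q^{|T|}(1-q)^{k-|T|}F$. Rounding is immaterial as $F\to\infty$. Cache $j$ stores the pieces with $j\in T$, which take $qN_xF=MF$ bits.

For each nonempty $T$, broadcast
$$\bigoplus_{j\in T,\ j\text{ occupied}}W_{n_j,\,T\setminus\{j\}},$$
where $n_j$ is the request at cache $j$. The user at $j\in T$ has every summand except its own in its cache. It thus recovers all the pieces it lacks. The rate is at most
$$\sum_{T\ne\emptyset}q^{|T|-1}(1-q)^{k-|T|+1}\le\frac{1-q}{q}=\frac{N_x}M-1.\qquad∎$$

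This is an HCM scheme. With one color and $b_1=d$, it is a PCD scheme. If every $N_x\le M$, it stores whole files and does no coding, so it is a PAM scheme.

**Proof of Proposition B.** Take $\theta_x=1/\gamma$ and
$$b_x=d\cdot\frac{(1-\gamma)P_x+a(\gamma)/\chi}{\log(1/\gamma)}.$$
The $b_x$ sum to $d$ by the definition of $a(\gamma)$. Since $\rho\le\gamma$, we have $\lambda_x(\theta_x-1)\le(1-\gamma)dP_x$. Hence
$$\lambda_x(\theta_x-1)-b_x\log\theta_x\le-a(\gamma)d/\chi.$$
It follows that $V_x\le(\rho/\gamma)\,dP_x\,e^{-a(\gamma)d/\chi}$. Substituting in (3) gives (2). ∎

## 5. Parts (a), (b) and (d)

Split the files into $\chi$ colors, each of size $\lfloor N/\chi\rfloor$ or $\lceil N/\chi\rceil$. The sum in (2) equals $N/M-\chi$ if $M\le\lfloor N/\chi\rfloor$. It vanishes if $M\ge\lceil N/\chi\rceil$. It remains to bound the last term of (2).

**Proof of (d).** Here $K\ge2$, since $\chi$ is otherwise undefined, and (1) gives $\chi\ge1$. Take $\gamma=2\rho$. Since $\alpha d/\chi\ge2(1+t)\log K$, the last term is at most
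$$\tfrac12K^{-1-2t}\le\tfrac14K^{-t}<K^{-t}/\sqrt{2\pi}.\qquad∎$$

**Proof of (a).** For $K\ge2$, use the same calculation with $\chi=1$ and $t=t_0$. For $K=1$, the overflow is $\mathbb E[Y-1]^+\le\mathbb E[Y(Y-1)]/2=\rho^2/2<1/\sqrt{2\pi}$. ∎

**Proof of (b).** The stated range implies $1\le M\le N$. Take $m=\lfloor M\rfloor$, $\chi=\lceil N/m\rceil$ and $\gamma=\rho$. Each color has at most $m$ files, so the scheme is a PAM scheme of rate at most $Ke^{-a(\rho)d/\chi}$.

We claim that $\chi\le2N/M$. This is clear for $\chi=1$. For $\chi\ge2$, the inequality $N\ge(\chi-1)m+1$ gives
$$2N-\chi M\ge2N-\chi(m+1)\ge(\chi-2)(m-1)\ge0.$$

Since $h$ is convex and $h(1)=0$, we also have $z\le\frac12\rho\,h(1/\rho)=\frac12a(\rho)$. The rate is therefore at most $Ke^{-zdM/N}$, which proves (b) without its factor $M$. ∎

## 6. Parts (e) and (f)

Constants in this section may depend on $\beta,\rho,\delta,\nu$ and $A$.

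**Proof of Proposition C.** Fix an integer $r\ge1$ with $\delta r(\beta-1)/2>A+1$. Put
$$m=\lfloor M\rfloor,\qquad \chi=\Big\lfloor\frac{(1-2\rho)d}{2r}\Big\rfloor,\qquad D=d^{(\beta+1)/(2\beta)}.$$
For $1\le x\le\chi$, let color $x$ consist of those files $(x-1)m+i$, with $1\le i\le m$, that exist. Since $(x-1)m+i\ge xi$, such a file has popularity at most $x^{-\beta}p_i$. Hence $P_x\le x^{-\beta}$.

Apply Lemma 2 with the following parameters.

- For $x\le D$, take $\theta_x=2$ and $b_x=2\lambda_x+(\log d)^2$. Then
$$V_x=2\lambda_x(e/4)^{\lambda_x}2^{-(\log d)^2}\le d\,2^{-(\log d)^2}.$$
- For $x>D$, take $\theta_x=d^{(\beta-1)/2}$ and $b_x=r$. Then $\lambda_x\theta_x\le dD^{-\beta}\theta_x=1$, so
$$V_x\le e\,d^{-r(\beta-1)/2}.$$

This allocation is feasible for large $K$, because
$$\sum_xb_x\le2\rho d+D(\log d)^2+r\chi\le\big(\tfrac12+\rho+o(1)\big)d\le d.$$

Since $d\ge K^\delta$, every $V_x$ is at most $K^{-A-1}$ for large $K$. There are at most $d$ colors, so the middle term of (3) is at most $K^{-A}$. The first term vanishes because $N_x\le M$.

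Finally, for large $K$, every uncolored file has index greater than $\chi m\ge cdM$, where $c=(1-2\rho)/(8r)$. ∎

**Proof of (e).** Since $p_n\le n^{-\beta}$, for $y\ge1$ we have
$$\sum_{y<n\le N}\min\{1,\rho Kp_n\}=O\big(\min\{Ky^{1-\beta},K^{1/\beta}\}\big).\tag{4}$$
The first bound follows by summing $Kn^{-\beta}$. For the second, bound the terms with $n\le K^{1/\beta}$ by $1$ and apply the first bound to the rest.

For PAM, apply Proposition C with $A=(1+\nu)(\beta-1)$. Then $K^{-A}\le(dM)^{1-\beta}$, and (4) gives the first claim. If $M\ge N/(cd)$, the sum in Proposition C is empty and the rate is $o(1)$. This includes the case $M=\Omega(N\log N/d)$.

For PCD, apply Lemma 2 with one color consisting of the first $\lfloor L\rfloor$ files, $b_1=d$ and $\theta_1=1/(2\rho)$. The first term of (3) is at most $L/M$. The second increases with $\lambda_1\le\rho d$, so it is at most $K^{-t_0}$, as in (a). The third vanishes if $L=N$. Otherwise $L^\beta=KM$, and (4) bounds it by $O(KL^{1-\beta})=O(L/M)$. ∎

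**Proof of (f).** Define $L$ as in (e) when $\beta>1$, and put $L=N$ when $\beta<1$. In both cases the stated condition says exactly that $dM\le L$.

If $dM>N$, then $dM/N$ is a positive power of $K$. PAM has rate $o(1)$ by (b) or (e), so it wins. Now suppose $dM\le N$.

For $\beta<1$, the PAM formula has order $K$, while $R^{\rm PCD}\le\rho K$. So PCD wins.

For $\beta>1$, we compare $L/M$ with $\min\{K(dM)^{1-\beta},K^{1/\beta}\}$. We have $L/M\le K^{1/\beta}$. We also have $L/M\le KL^{1-\beta}$, with equality if $L<N$.

- If $dM\le L$, then $L/M\le KL^{1-\beta}\le K(dM)^{1-\beta}$, and PCD wins.
- If $L<dM\le N$, then $K(dM)^{1-\beta}<KL^{1-\beta}=L/M$, and PAM wins. ∎

## 7. Remarks on the statements in [1]

**The constants in (c) and (d).** We have proved the printed statements, which are stronger than what the printed arguments establish.

Appendix C of [1] sets $\epsilon=e^{-1}/2$ and then replaces $1-e^{-1}-\epsilon$ by $1-e^{-1}/2$ instead of $1-3e^{-1}/2$. Appendix D uses only $\lfloor g\alpha d/(2(1+t)\log K)\rfloor$ colors, where $g=(3^{1-\beta}-1)/4^{1-\beta}<1$. The factor $g$ is absent from Theorem 5, and Proposition B shows that it is not needed.

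**Implicit hypotheses.** We have made three conventions of [1] explicit.

- In (b) we take $M\le N$. Some upper limit is necessary: the formula tends to zero as $M\to\infty$, but with a fixed positive probability some user is unmatched and must be sent a whole file.
- In (e) we take $M\ge1$, since PAM otherwise stores nothing.
- In (e) we take $N$ polynomial in $K$, as in the last step of Appendix E of [1].

**Theorem 6 of [1].** For $1\le M<N^\beta/K$, its printed rate is
$$\big[(KM)^{1/\beta}/M-1\big]^++K^{-t_0}/\sqrt{2\pi}.$$
Take $\beta=t_0=2$, $d=M=K$ and $N=2K^2$. Condition (1) holds for large $K$, and the printed rate equals $K^{-2}/\sqrt{2\pi}$. However, $p_N\ge1/(2N^2)$, so Lemma 1 with $s=K$ gives
$$R^*\ge K^2\big(1-e^{-\rho/(8K^3)}\big)\sim\frac{\rho}{8K}.$$
No scheme achieves the printed rate in this example. The comparison in (f) is unaffected, because it uses only the order form proved in (e).
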